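\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Rot}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}

\title{Threshold laws for the p--Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact leading asymptotics of the lowest eigenvalue of a weakly perturbed critical operator $-\Delta_p-V$ in $\R^d$, for all $p>1$ and $d\geq1$. The potential $V$ may have a Hardy tail, and the perturbation may change sign and be of long range. Apart from one borderline case, which we also treat, the answer is a single formula: first order perturbation theory, cut off at the size of the eigenfunction, is correct up to a universal factor. We also prove that distant critical wells bind with a universal energy if $p<d<p^2$, and that over a non-degenerate periodic background the borderline dimension for weak binding is $2$ instead of $p$.
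\end{abstract}

\maketitle

{\bf AMS Mathematics Subject Classification:} 35P30, 35J92, 35B09, 49R05 \\

{\bf Keywords:} p-Laplacian, coupling constant threshold, critical potential, effective mass \\

\section{Introduction}

Let $1<p<\infty$ and let $V$ be a bounded real function on $\R^d$. We study the functional
\begin{equation}\label{Q}
Q_V[u]=\int_{\R^d}\big(|\nabla u|^p-V|u|^p\big)\,dx
\end{equation}
and its ground state energy
\begin{equation}\label{lambda}
\lambda(V)=\inf_{0\neq u\in W^{1,p}(\R^d)}\frac{Q_V[u]}{\|u\|_p^p}\,.
\end{equation}
Our subject is the way in which $\lambda(V)$ leaves zero when the potential is made more attractive. We call $V$ \emph{critical} if the equation
\begin{equation}\label{zero}
-\Delta_p\varphi=V\varphi^{p-1}\qquad\text{in }\R^d
\end{equation}
has a positive solution $\varphi$, the \emph{ground state}, and every positive continuous supersolution is a multiple of $\varphi$. These are the potentials for which the inequality $Q_V\geq0$ holds but cannot be improved by a positive weight, see \cite[Thm.~1.6]{pt} and \cite[Thm.~4.15]{pp}. The threshold problem is to find, for critical $V$ and decaying $W$, the behaviour of
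$$
\lambda_\alpha:=\lambda(V+\alpha W)\qquad\text{as }\alpha\to0+ .
$$
The difficulty is that in general $\varphi\notin L^p(\R^d)$, so that there is no eigenfunction to perturb.

\smallskip

For $p=2$ the theory is classical. The case $V=0$, $d\leq2$ goes back to \cite{si,bgs,kl77}, long-range perturbations were treated in \cite{bgs,kl79}, and Klaus and Simon \cite{ks} settled the case of short-range critical potentials. Inverse square tails are considered in \cite{jz}, and threshold laws governed by a non-integer dimension appear in \cite{ko}. The main tool in this literature is the Birman--Schwinger principle, combined with low energy expansions of the resolvent.

\smallskip

For $p\neq2$ there is no resolvent to expand. Ekholm, Frank and Kova\v r\'{\i}k \cite{efk} found the exact asymptotics for the potential $V=0$, which is critical if $p\geq d$, and integrable $W$ with positive integral. They asked what happens for long-range $W$. Das, Kova\v r\'{\i}k and Pinchover \cite{dkp} took up critical potentials in dimensions $d>p$. For $W$ of compact support they obtained the exact asymptotics when $d>p^2$, where $\varphi\in L^p(\R^d)$. In the range $p<d\leq p^2$, and for $V$ of compact support, they determined the order of $\lambda_\alpha$ by two-sided bounds. They conjectured that the support condition on $W$ is superfluous, and removed it for $p\geq2$. To our knowledge, no exact threshold law with $p\neq2$ and $\varphi\notin L^p(\R^d)$ has been available except for $V=0$.

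\smallskip

We solve the threshold problem for all $p$ and $d$, for critical potentials which behave like $\mu|x|^{-p}$ at infinity (the case $\mu=0$ included), and for perturbations of short or long range with $\int W\varphi^p\,dx\in(0,\infty]$. Theorem \ref{thm-power} states that
\begin{equation}\label{law}
|\lambda_\alpha|\ \sim\ K\,\alpha\ \frac{\int_{|x|<R}W\varphi^p\,dx}{\int_{|x|<R}\varphi^p\,dx}\,,\qquad R=|\lambda_\alpha|^{-1/p},
\end{equation}
where $K$ depends only on $p$, $d$, $\mu$ and the range of $W$. If $\varphi$ behaves like $|x|^\beta$, then the number $D=d+p\beta$ takes over the role which the dimension plays for $V=0$. One always has $D\leq p$. At $D=p$ the eigenvalue can be exponentially small, and the exact exponential rate is given in Theorem \ref{thm-exp}. Special cases of these theorems are the quasilinear Klaus--Simon laws with their constants (Corollary \ref{cor-ks}) and the answer to the question on long-range potentials from \cite{efk} (Corollary \ref{cor-long}).

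The same tools give two further results. By Theorem \ref{thm-wells}, critical wells at distance $L$ bind with an energy of order $L^{-p}$ if $p<d<p^2$, and the coefficient does not depend on the wells. For $p=2$, $d=3$ this is the ``conspiracy of wells'' related to the Efimov effect \cite{ks2,ta}; the interaction of distant wells for $p\neq2$ is among the problems raised in \cite{pt}. Theorem \ref{thm-per} shows that the dichotomy between $p\geq d$ and $p<d$ is unstable. Over a non-degenerate periodic background, however small, weak perturbations bind for $d=2$ and do not bind for $d\geq3$, \emph{whatever the value of $p$}. The binding energy is then governed by a linear effective operator. For $p=2$ compare \cite{pi,ze}.

\smallskip

All proofs use the quotient $v=u/\varphi$ of a minimizer and the ground state, and the representation of $Q_V$ by Picone's identity \cite{ah,ptt}. From \cite{efk} we take the strategy of showing that $v$ is almost constant where $W$ acts and then rescaling. Morrey's inequality, on which this strategy rests there for $p>d$, is not available in $W^{1,p}$ for $p\leq d$. Our main observation is that it applies, with a large exponent, to a small power of $v$. This controls $v$ on all scales between $1$ and $R$, see Lemma \ref{lem-osc}. In the exponential regimes we use instead a dual description of the energy by vector fields, a form of the Riccati method.

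\section{Main results}

All potentials in this paper are bounded and real-valued. In the first two theorems $V$ is critical, with ground state $\varphi$, and
\begin{equation}\label{tail}
\lim_{|x|\to\infty}|x|^p\,V(x)=\mu\in\R .
\end{equation}
When indicated, and always if $d=1$, we assume more precisely that
\begin{equation}\label{rate}
|x|^p\,V(x)=\mu+O(|x|^{-\eps_0})\qquad\text{for some }\eps_0>0 .
\end{equation}
The function $|x|^\beta$ solves \eqref{zero} away from the origin with the potential $h(\beta)|x|^{-p}$, where
$$
h(\beta)=(p-d)\,|\beta|^{p-2}\beta-(p-1)\,|\beta|^p .
$$
On $(-\infty,\frac{p-d}p]$ the function $h$ increases strictly from $-\infty$ to the sharp Hardy constant $|\frac{p-d}{p}|^p$. Since $Q_V\geq0$, scaling shows that $\mu$ does not exceed this constant. We can therefore define $\beta$ and the \emph{effective dimension} $D$ by
$$
h(\beta)=\mu,\qquad\beta\leq\frac{p-d}{p}\,,\qquad D=d+p\beta\ \leq\ p .
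$$
Let $\ell(r)^p$ be the mean of $\varphi^p$ over the sphere $|x|=r$. Under \eqref{rate} the quotient $\ell(r)/r^\beta$ has a positive finite limit at infinity, see Proposition \ref{prop-gs}. We say that $\varphi$ is \emph{normalized} if this limit is $1$.

The perturbation is of one of the following two types.
\begin{itemize}
\item[(S)] $|W(x)|\leq w(|x|)$ with a bounded non-increasing function $w$ which tends to zero and satisfies $\int w(|x|)\varphi^p\,dx<\infty$, and $I:=\int W\varphi^p\,dx>0$. We put $\tau=0$.
\item[(L)] $|x|^\sigma W(x)\to1$ as $|x|\to\infty$ for some $\sigma>0$, and $\int W\varphi^p\,dx=\infty$. Then $\sigma\leq D$ by Proposition \ref{prop-gs}, and we put $\tau=D-\sigma$.
\end{itemize}
For $v\geq0$ and for vectors (or numbers) $\xi$, $b$ let
\begin{equation}\label{F}
F(v,\xi,b)=|\xi+vb|^p-v^p|b|^p-p\,v^{p-1}|b|^{p-2}\,b\cdot\xi\ \geq\ 0 .
\end{equation}
Let $\nu_0$ be the unit mass at $0$, and $d\nu_\tau=\tau r^{\tau-1}dr$ for $\tau>0$. We set $K=1$ if $D\leq0$, and
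\begin{equation}\label{K}
K=\sup_f\frac{\int f^p\,d\nu_\tau}{\mathcal E[f]}\,,\qquad\mathcal E[f]=D\int_0^\infty\Big(F\big(f,f',\tfrac\beta r\big)+f^p\Big)\,r^{D-1}\,dr ,
\end{equation}
if $D>0$. The supremum is over all Lipschitz functions $0\leq f\not\equiv0$ on $[0,\infty)$ which have compact support and are constant near $0$.

\begin{thm}\label{thm-power}
Let $V$ be critical and satisfy \eqref{tail}, or \eqref{rate} if $d=1$. Let $W$ satisfy {\rm(S)} or {\rm(L)}, and suppose that $D-\tau<p$. Then $0<K<\infty$, $\lambda_\alpha<0$ for all $\alpha>0$, and with $R=|\lambda_\alpha|^{-1/p}$
$$
\lim_{\alpha\to0+}\ \frac{|\lambda_\alpha|\int_{|x|<R}\varphi^p\,dx}{\alpha\int_{|x|<R}W\varphi^p\,dx}=K .
$$
\end{thm}

The only case left out is $D=p$, $\tau=0$. To describe it we put
\begin{equation}\label{sgamma}
(s,\gamma)=(d,1)\quad\text{if }p=d,\qquad(s,\gamma)=\Big(2,\ \frac{2(p-1)}p\Big|\frac{p-d}p\Big|^{p-2}\Big)\quad\text{if }p\neq d .
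\end{equation}

\begin{thm}\label{thm-exp}
Let $V$ be critical and satisfy \eqref{rate} with $\mu=|\frac{p-d}p|^p$, and let $\varphi$ be normalized. If $W$ satisfies {\rm(S)}, then
$$
\lim_{\alpha\to0+}\alpha^{\frac1{s-1}}\log\frac1{|\lambda_\alpha|}=p\,\Big(\frac{\gamma\,\omega_d}{I}\Big)^{\frac1{s-1}},
$$
where $\omega_d=|\Sp|$. If $W$ satisfies {\rm(L)} with $\sigma=p$, then
$$
\lim_{\alpha\to0+}\alpha^{\frac1s}\log\frac1{|\lambda_\alpha|}=p\,\big(\gamma(s-1)\big)^{\frac1s}\,\frac{\pi}{s\sin(\pi/s)}\,.
$$
\end{thm}

Let us spell out the case $\mu=0$. Then $\beta=0$, $D=d$ for $d\leq p$, and $\beta=\frac{p-d}{p-1}$, $D=\frac{p^2-d}{p-1}$ for $d>p$. For normalized $\varphi$ the integral $\int_{|x|<R}\varphi^p\,dx$ is asymptotic to $\omega_dR^D/D$ if $D>0$ and to $\omega_d\log R$ if $D=0$. Solving \eqref{law} for $\lambda_\alpha$, or applying Theorem \ref{thm-exp}, gives the next two statements.

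\begin{cor}\label{cor-ks}
Let $V=O(|x|^{-p-\eps_0})$ be critical, let $\varphi$ be normalized and let $W$ satisfy {\rm(S)}. Then, as $\alpha\to0+$,
\begin{align*}
|\lambda_\alpha|&\sim\big(Kd\,\omega_d^{-1}\,I\alpha\big)^{\frac p{p-d}}&&\text{if }d<p,\\
\log(1/|\lambda_\alpha|)&\sim d\,\big(\omega_d^{-1}\,I\alpha\big)^{-\frac1{d-1}}&&\text{if }d=p,\\
|\lambda_\alpha|&\sim\big(KD\,\omega_d^{-1}\,I\alpha\big)^{\frac{p(p-1)}{d-p}}&&\text{if }p<d<p^2,\\
|\lambda_\alpha|&\sim p\,\omega_d^{-1}\,I\alpha/\log(1/\alpha)&&\text{if }d=p^2,\\
|\lambda_\alpha|&\sim I\alpha/\|\varphi\|_p^p&&\text{if }d>p^2 .
\end{align*}
\end{cor}

\begin{cor}\label{cor-long}
Let $p\geq d$ and $W(x)=|x|^{-\sigma}(1+o(1))$ with $0<\sigma\leq d$. Let $K$ be given by \eqref{K} with $\beta=0$ and $\tau=d-\sigma$. Then, as $\alpha\to0+$,
\begin{align*}
|\lambda(\alpha W)|&\sim\Big(\frac{Kd}{d-\sigma}\,\alpha\Big)^{\frac p{p-\sigma}}&&\text{if }\sigma<d,\\
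|\lambda(\alpha W)|&\sim\Big(\frac{Kd}{p-d}\,\alpha\log\frac1\alpha\Big)^{\frac p{p-d}}&&\text{if }\sigma=d<p,\\
\log\frac1{|\lambda(\alpha W)|}&\sim\frac{\pi\,(d-1)^{1/d}}{\sin(\pi/d)}\ \alpha^{-1/d}&&\text{if }\sigma=d=p .
\end{align*}
\end{cor}

\begin{rem}
For $V=0$ the first two lines of Corollary \ref{cor-ks} are the laws of \cite{efk}, where weaker integrability conditions on $W$ are allowed. The last line is due to \cite{dkp} for continuous $W$ of compact support. For $p=2$, $\tau=0$ and $0<D<2$ problem \eqref{K} is solved by a Bessel function, and $K=2^{-D}\,\Gamma(1-\frac D2)/\Gamma(1+\frac D2)$. For $d=3$ the third line thus becomes the familiar formula $|\lambda_\alpha|^{1/2}\sim I\alpha/4\pi$.
\end{rem}

Next we perturb a critical well by other, distant ones. Let $p<d<p^2$ and $\beta=\frac{p-d}{p-1}$, and let $y_1,\dots,y_n\in\R^d$ be distinct, $n\geq2$. Let $\mathcal T$ be the class of compactly supported functions $u\geq0$ which are locally Lipschitz away from these points and equal to $a_j|x-y_j|^\beta$ near $y_j$, with constants $a_j\geq0$. Put
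\begin{equation}\label{renorm}
\mathcal Q[u]=\lim_{r\to0}\Big(\int_{\min_j|x-y_j|>r}|\nabla u|^p\,dx-\omega_d|\beta|^{p-1}r^\beta\sum_ja_j^p\Big),\qquad e=\inf_{0\neq u\in\mathcal T}\frac{\mathcal Q[u]}{\|u\|_p^p}\,.
\end{equation}
The number $e$ depends only on $p$, $d$ and the points $y_j$.

\begin{thm}\label{thm-wells}
Let $p<d<p^2$. Then $-\infty<e<0$, and for arbitrary critical potentials $V_1,\dots,V_n$ of compact support
$$
\lim_{L\to\infty}L^p\,\lambda\Big(\sum_jV_j(\,\cdot-Ly_j)\Big)=e .
$$
\end{thm}

Finally, let $V$ be $\Z^d$-periodic. After adding a constant to $V$ we may assume that \eqref{zero} has a positive periodic solution $\varphi$. We call $V$ \emph{non-degenerate} if $Z=\{\nabla\varphi=0\}$ has finitely many points in each period cell. For $b\neq0$ let
\begin{equation}\label{A}
\mathsf A(b)=\frac2p\,|b|^{p-2}\Big(1+(p-2)\frac{b\otimes b}{|b|^2}\Big),
\end{equation}
and put $A=\varphi^p\,\mathsf A(\nabla\log\varphi)$ on $\R^d\setminus Z$. A smooth function $f$ is \emph{admissible with slope} $\xi$ if $f(x)-\xi\cdot x$ is periodic and $\nabla f=0$ near $Z$. The effective matrix $\bar A$ is defined by
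\begin{equation}\label{cell}
\xi\cdot\bar A\xi=\inf\Big\{\int_{[0,1]^d}\nabla f\cdot A\nabla f\,dx:\ f\text{ admissible with slope }\xi\Big\}.
\end{equation}

\begin{thm}\label{thm-per}
Let $1<p<\infty$ and let $V$ be periodic and non-degenerate. Let $W$ have compact support and $I=\int W\varphi^p\,dx>0$. If $d\geq3$, then $\lambda_\alpha=0$ for all small $\alpha$. If $d=2$, then $V$ is critical, $\bar A$ is positive definite, and
$$
\lim_{\alpha\to0+}\alpha\,\log\frac1{|\lambda_\alpha|}=\frac{4\pi\sqrt{\det\bar A}}{I}\,.
$$
\end{thm}

\begin{rem}
The example $V=0$ shows that some non-degeneracy is needed. There are, however, arbitrarily small non-degenerate potentials. Take an odd integer $k\geq1/(p-1)$ and $\varphi(x)=1+\eps\sum_i\int_0^{x_i}\sin^k(2\pi t)\,dt$. Then $V=-\varphi^{1-p}\Delta_p\varphi$ satisfies $\|V\|_\infty=O(\eps^{p-1})$. Such a background destroys weak binding if $p\geq d\geq3$, and creates it if $p<d=2$.
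\end{rem}

Two natural problems are not treated here.
\begin{enumerate}
\item What is the threshold law for a general critical $V$ when $\int W\varphi^p\,dx=0$?
\item Which laws occur for periodic potentials when the set $Z$ contains curves or surfaces?
\end{enumerate}

Section \ref{sec-prelim} contains the common tools. The four theorems are proved, in the order stated, in Sections \ref{sec-power}--\ref{sec-per}.

\subsection*{Notation} We write $B(r,x)$ for the open ball of radius $r$ about $x$, and $B_r=B(r,0)$, $\hat x=x/|x|$, $\jx=1+|x|$, $p'=p/(p-1)$. The relation $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ lies between two positive constants. For a positive function $U$ we put $b_U=\nabla\log U$ and $X_U=|b_U|^{p-2}b_U$. Solutions are understood in the weak sense.

\section{Preliminary results}\label{sec-prelim}

\subsection{The ground state representation}

The only regularity theory needed, apart from one step in Proposition \ref{prop-gs}, is the following combination of Harnack's inequality \cite{s} with the interior $C^{1,\theta}$ estimate \cite{db,to}.

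\begin{lem}\label{lem-reg}
Let $U>0$ solve $-\Delta_pU=PU^{p-1}$ in $B(2r,x_0)$, where $r^p|P|\leq C_0$. Then $\log U(x_0+r\,\cdot)-\log U(x_0)$ is bounded in $C^{1,\theta}(\overline{B_1})$. The bound and $\theta>0$ depend only on $d$, $p$ and $C_0$.
\end{lem}

In particular, $|P|\leq C\jx^{-p}$ in $B_{2\rho}$, $\rho\geq2$, implies $\jx|b_U|\leq C'$ in $B_\rho$, with $C'$ independent of $\rho$. Moreover, positive solutions on a connected open set with locally uniformly bounded potentials, if bounded at one point, have a subsequence which converges in $C^1_{\rm loc}$. The limit is positive or identically zero.

Let $\varphi$ be any positive solution of \eqref{zero}. The equation is equivalent to $\dv X_\varphi+(p-1)|b_\varphi|^p=-V$. For $u=\varphi v\geq0$ this gives Picone's identity
\begin{equation}\label{picone}
|\nabla u|^p-Vu^p=\varphi^pF(v,\nabla v,b_\varphi)+\dv(u^pX_\varphi).
\end{equation}
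As $b_\varphi$ is bounded by Lemma \ref{lem-reg},
\begin{equation}\label{gsr}
Q_V[u]=\int_{\R^d}\varphi^pF(v,\nabla v,b_\varphi)\,dx\qquad\text{for all }0\leq u\in W^{1,p}(\R^d).
\end{equation}
We recall from \cite[Lem.~2.2]{ptt} the elementary estimate
\begin{equation}\label{two}
F(v,\xi,b)\asymp|\xi|^2\big(|\xi|+v|b|\big)^{p-2}.
\end{equation}
Let $X=|b|^{p-2}b$ and $Y\in\R^d$. Young's inequality gives $|\xi+vb|^p\geq pv^{p-1}(X-Y)\cdot(\xi+vb)-(p-1)v^p|X-Y|^{p'}$, that is,
\begin{equation}\label{dual}
\begin{gathered}
F(v,\xi,b)\geq-p\,v^{p-1}\,Y\cdot\xi-H(Y,b)\,v^p,\\
H(Y,b):=(p-1)\big(|X-Y|^{p'}-|X|^{p'}\big)+p\,b\cdot Y .
\end{gathered}
\end{equation}
Now let $b$ vary in a compact subset of $\R^d\setminus\{0\}$. By Taylor's formula, uniformly as $\xi,Y\to0$,
\begin{equation}\label{taylor}
F(1,\xi,b)\sim\tfrac{p^2}4\,\xi\cdot\mathsf A(b)\xi,\qquad H(Y,b)\sim Y\cdot\mathsf A(b)^{-1}Y ,
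\end{equation}
with $\mathsf A$ from \eqref{A}. Consequently, uniformly for such $b$ and for bounded $\zeta\geq0$ and $\xi$,
\begin{equation}\label{square}
\lim_{T\to\infty}T^2F\big(\zeta^2,\,2\zeta\xi/T,\,b\big)=p^2\zeta^{2p-2}\ \xi\cdot\mathsf A(b)\xi .
\end{equation}
Indeed, \eqref{taylor} applies if $\zeta$ stays away from $0$, and both sides are $O(\zeta^{2p-2}+\zeta^p)$ by \eqref{two}.

\begin{lem}\label{lem-min}
Suppose that \eqref{zero} has a positive solution $\varphi$, that $W$ tends to zero at infinity, and that $\lambda_\alpha<0$. Then $\lambda_\alpha$ is attained at a positive solution $u_\alpha$ of $-\Delta_pu=(V+\alpha W+\lambda_\alpha)u^{p-1}$. If $V$ is critical and $\lambda_\alpha<0$ for all $\alpha>0$, then $u_\alpha/u_\alpha(0)\to\varphi/\varphi(0)$ in $C^1_{\rm loc}$ as $\alpha\to0$.
\end{lem}

\begin{proof}
A non-negative minimizing sequence with unit $L^p$ norms is bounded in $W^{1,p}$; let $u$ be a weak limit point. The term $\int W|u|^p$ is weakly continuous. The integral in \eqref{gsr} is weakly lower semi-continuous, since its integrand is continuous, non-negative and convex in the gradient. Hence $Q_{V+\alpha W}[u]\leq\lambda_\alpha<0$ and $\|u\|_p\leq1$, so $u$ is a minimizer. It is positive by Harnack's inequality. Since $|\lambda_\alpha|\leq\alpha\|W\|_\infty$, the last assertion follows from Lemma \ref{lem-reg} and the uniqueness of $\varphi$.
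\end{proof}

\subsection{The ground state at infinity}

The next proposition is close to results of \cite{fp,llm}, and its proof uses the dilation method of \cite{fp}.

\begin{prop}\label{prop-gs}
Let $V$ be critical and satisfy \eqref{tail}.
\begin{itemize}
\item[(a)] $|x|\,b_\varphi(x)-\beta\hat x\to0$ as $|x|\to\infty$.
\item[(b)] Under \eqref{rate}, $|x|^{-\beta}\varphi(x)$ has a positive finite limit at infinity (at each end if $d=1$).
\item[(c)] Under \eqref{rate} with $p=d$ and $\mu=0$ we have $|x||b_\varphi(x)|=O(|x|^{-\eta})$ for some $\eta>0$.
\end{itemize}
\end{prop}

\begin{proof}
If $d=1$, we argue on each half-line separately. We use two comparison principles for positive $C^1$ functions on $\{|x|\geq\rho\}$.

(C1) \emph{If $S$ is a supersolution of \eqref{zero} and $\varphi\leq S$ for $|x|=\rho$, then $\varphi\leq S$ for $|x|\geq\rho$.} Indeed, $\min\{\varphi,(1+\eps)S\}$, extended by $\varphi$ to $B_\rho$, is a positive supersolution in $\R^d$ and hence equal to $\varphi$.

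(C2) \emph{Let $S$ be a subsolution and $U$ a solution for the same potential. If $S\leq U$ for $|x|=\rho$ and $|x|^{d-1}S^p|X_S-X_U|\to0$ at infinity, then $S\leq U$.} To see this we follow \cite{ds} and test the inequality $\dv(X_S-X_U)+(p-1)(|b_S|^p-|b_U|^p)\geq0$ with $(S^p-U^p)_+$. The boundary terms vanish by assumption, and we get
$$
\int_{\{S>U\}}\big(S^pF(1,b_S-b_U,b_U)+U^pF(1,b_U-b_S,b_S)\big)\,dx\leq0 .
$$
Thus $(\log(S/U))_+$ is constant, and so it is zero.

\smallskip

(a) Fix a unit vector $x_0$. By Lemma \ref{lem-reg} every sequence $R_n\to\infty$ has a subsequence along which $\varphi(R_n\,\cdot)/\varphi(R_nx_0)$ converges in $C^1_{\rm loc}(\R^d\setminus\{0\})$ to a positive solution $U$ of $-\Delta_pU=\mu|x|^{-p}U^{p-1}$, and $|x||b_U|\leq C$. We have to show that $U/|x|^\beta$ is constant.

Suppose that $D=p$. Let $v_T=\chi(T^{-1}\log|x|)$, where $0\leq\chi\in C_0^\infty(\R)$ equals $1$ near $0$. We apply \eqref{picone} to $u=|x|^\beta v_T$, once with the solution $U$ and once with the solution $|x|^\beta$. By \eqref{two},
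$$
\int U^pF\Big(\frac uU,\nabla\frac uU,b_U\Big)dx=\int|x|^{p-d}F\Big(v_T,\nabla v_T,\frac{\beta\hat x}{|x|}\Big)dx\leq C\,(T^{1-p}+T^{-1}).
$$
Letting $T\to\infty$ we find that $|x|^\beta/U$ is constant.

Suppose that $D<p$. Let $m_+(r)$ and $m_-(r)$ be the maximum and the minimum of $U/|x|^\beta$ on $|x|=r$. For small $\eps>0$ we have $h(\beta+\eps)>\mu$, so $|x|^{\beta+\eps}$ is a supersolution of \eqref{zero} near infinity. By (C1) the function $r^{-\beta-\eps}\max_{|x|=r}\varphi$ is eventually non-increasing, and therefore $m_+$ is non-increasing. By (C2), applied to multiples of $|x|^\beta$, $m_-$ is non-decreasing. As $m_+\leq Cm_-$, the limits $m_\pm(0)$ at the origin are positive and finite, and $m_-(0)\leq U/|x|^\beta\leq m_+(0)$.

Let $U_0$ be a limit point of $r^{-\beta}U(r\,\cdot)$ as $r\to0$. On every sphere the maximum of $U_0/|x|^\beta$ is $m_+(0)$ and the minimum is $m_-(0)$. The non-empty closed set on which $U_0=m_+(0)|x|^\beta$ is also open. For $\beta=0$ this is the strong maximum principle for $p$-harmonic functions. For $\beta\neq0$ the two solutions have the same non-zero gradient at a point of contact. Near this point their difference solves a linear uniformly elliptic equation with bounded coefficients, and the linear Harnack inequality applies. Hence $m_+(0)=m_-(0)$, which proves (a).

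\smallskip

(b) Fix $0<\eta<\eps_0$ and let $S_\pm$ be positive radial functions with $X_{S_\pm}=k_\pm(r)\,r^{1-p}\hat x$, where $k_\pm(r)=|\beta|^{p-2}\beta\pm r^{-\eta}$. Since $rS_\pm'/S_\pm-\beta$ decays like a power, $S_\pm/r^\beta$ have positive finite limits. Moreover,
$$
-r^p\,\frac{\Delta_pS_\pm}{S_\pm^{p-1}}=(p-d)k_\pm-(p-1)|k_\pm|^{p'}-rk_\pm'=\mu\pm\big(p-D+\eta+o(1)\big)r^{-\eta}.
$$
Near infinity, $S_+$ is thus a supersolution and $S_-$ a subsolution of \eqref{zero}. By (a) we have $|x|^{d-1}S_-^p|X_{S_-}-X_\varphi|=o(|x|^{D-p})$. Hence (C1) and (C2) show that $\max_{|x|=r}\varphi/S_+$ is eventually non-increasing and $\min_{|x|=r}\varphi/S_-$ is eventually non-decreasing. By (a) the quotient of $\max_{|x|=r}\varphi$ and $\min_{|x|=r}\varphi$ tends to $1$, and (b) follows.

\smallskip

(c) By (b) and conformal invariance, $\varphi(y/|y|^2)$ is a bounded solution in a punctured ball with a potential of size $O(|y|^{\eps_0-d})$. This potential lies in $L^q$ for some $q>1$. By \cite{s} the singularity is removable and the solution is H\"older continuous. So $\varphi-\varphi(\infty)$ decays like a power, while $\Delta_d(\varphi-\varphi(\infty))=O(|x|^{-d-\eps_0})$. The gradient estimate of \cite{db,to} on the balls $B(|x|/2,x)$ gives the claim.
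\end{proof}

Under the hypotheses of Theorems \ref{thm-power} and \ref{thm-exp} we conclude that $\varphi(x)\asymp\ell(|x|)$ for $|x|\geq1$, and that
\begin{equation}\label{blow}
\frac{\varphi(Rx)}{\ell(R)}\to a(\hat x)\,|x|^\beta\qquad\text{in }C^1_{\rm loc}(\R^d\setminus\{0\})\quad\text{as }R\to\infty .
\end{equation}
Here $a\equiv1$ if $d\geq2$, while $a(\pm1)$ are positive numbers if $d=1$. In both cases $\int_{\Sp}a^p=\omega_d$. In particular $\ell$ is regularly varying with index $\beta$. We shall use Karamata's theorem and Potter's bounds \cite[Sec.~1.5]{bgt}. The latter say that a positive continuous function $g$ which is regularly varying with index $\kappa$ satisfies, for every $\eta>0$,
\begin{equation}\label{potter}
C_\eta^{-1}(R/r)^{\kappa-\eta}\leq g(R)/g(r)\leq C_\eta\,(R/r)^{\kappa+\eta},\qquad1\leq r\leq R .
\end{equation}

\section{Case $D-\tau<p$}\label{sec-power}

\subsection{Preliminaries}

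We abbreviate
$$
N(r)=\int_{B_r}\varphi^p\,dx,\qquad M(r)=\int_{B_r}W\varphi^p\,dx,\qquad m(r)=r^{d-p}\ell(r)^p .
$$
These functions are regularly varying with indices $D_+=\max\{D,0\}$, $\tau$ and $D-p$, and by Karamata's theorem
\begin{equation}\label{karamata}
\frac{\omega_d\,r^d\ell(r)^p}{N(r)}\to D_+\,,\qquad\text{and in case (L)}\qquad\frac{\omega_d\,r^{d-\sigma}\ell(r)^p}{M(r)}\to\tau .
\end{equation}
In case (L) we fix a majorant of $|W|$ of the form $w(r)=C(1+r)^{-\sigma}$. In both cases
\begin{equation}\label{major}
w(r)N(r)\leq\int_{B_r}w\,\varphi^p\,dx\leq CM(r)\quad\text{for large }r,\qquad\lim_{L\to\infty}\limsup_{r\to\infty}\frac{w(Lr)N(r)}{M(r)}=0 .
\end{equation}
In case (L) the second statement follows from the first. In case (S) we even have $w(r)N(r)\to0$, by dominated convergence.

\begin{lem}\label{lem-osc}
Let $q=p+d+2$ and $\rho\geq2$. Let $0<v\in C^1(\R^d)$ satisfy $\jx|\nabla\log v|\leq C_0$ in $B_\rho$, and put $E=\int\varphi^pF(v,\nabla v,b_\varphi)\,dx$. Then for $2\leq r\leq\rho$ the oscillation of $v^{p/q}$ on each component of $\{r/2\leq|x|\leq r\}$ is at most $C(E/m(r))^{1/q}$, and its oscillation on $B_2$ is at most $CE^{1/q}$. If $D<p$, then
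\begin{equation}\label{osc}
\sup_{B_r}\big|v^{p/q}-v(0)^{p/q}\big|\leq C\,\big(E/m(r)\big)^{1/q},\qquad2\leq r\leq\rho .
\end{equation}
The constant $C$ depends on $v$ and $\rho$ only through $C_0$.
\end{lem}

\begin{proof}
Since $q\geq\max\{p,2\}$, estimate \eqref{two} gives $|\xi|^q\leq CF(1,\xi,b)$ for bounded $\xi$ and $b$. We take $\xi=\jx\nabla\log v$ and $b=\jx b_\varphi$ and obtain
$$
|\nabla v^{p/q}|^q\leq v^p\,|\nabla\log v|^q\leq C\jx^{p-q}F(v,\nabla v,b_\varphi)\qquad\text{in }B_\rho .
$$
The integral of the left side over the annulus is therefore at most $Cr^{p-q}\ell(r)^{-p}E$. As $q>d$, Morrey's inequality bounds the $q$-th power of the oscillation by $Cr^{q-d}$ times this integral, that is, by $CE/m(r)$. The ball $B_2$ is treated in the same way. If $D<p$, then $m$ has negative index, and by \eqref{potter} the bounds for the radii $2^{-k}r$ are dominated by a geometric series. This gives \eqref{osc}.
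\end{proof}

\subsection{Proof of Theorem \ref{thm-power}. Upper bound}

Let $f$ be as in \eqref{K} and $u_\rho=\varphi\,f(|x|/\rho)$. Since $\int Wu_\rho^p\,dx=-\int_0^\infty M(\rho r)(f^p)'(r)\,dr$, and similarly for $\|u_\rho\|_p^p$, we have as $\rho\to\infty$
$$
\frac1{M(\rho)}\int Wu_\rho^p\,dx\to\int f^p\,d\nu_\tau,\qquad\frac{\|u_\rho\|_p^p}{N(\rho)}\to\int f^p\,d\nu_{D_+}.
$$
By \eqref{gsr}, \eqref{blow} and \eqref{karamata},
$$
\frac{Q_V[u_\rho]}{\rho^{-p}N(\rho)}\to D_+\int_0^\infty F\big(f,f',\tfrac\beta r\big)\,r^{D-1}\,dr .
$$
Because $D_+-p<\tau$ we have $\rho^{-p}N(\rho)=o(M(\rho))$. Taking $f(0)>0$ and $\rho$ large we see that $\lambda_\alpha<0$ for every $\alpha>0$. Moreover $R=|\lambda_\alpha|^{-1/p}\to\infty$ as $\alpha\to0$. Put
$$
K_\alpha=\frac{R^{-p}N(R)}{\alpha M(R)}\,.
$$
By the definition of $\lambda_\alpha$ we have $\alpha\int Wu_R^p\,dx\leq Q_V[u_R]+R^{-p}\|u_R\|_p^p$. Optimizing over $f$ gives
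\begin{equation}\label{upper}
\liminf_{\alpha\to0+}K_\alpha\geq K>0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm-power}. Lower bound}

Let $u=\varphi v$ be the minimizer from Lemma \ref{lem-min} and $E=Q_V[u]$. Then $E+R^{-p}\|u\|_p^p=\alpha\int Wu^p\,dx$. We normalize $u$ so that
\begin{equation}\label{norm}
E+R^{-p}\|u\|_p^p=R^{-p}N(R),\qquad\text{and thus}\qquad K_\alpha=\frac1{M(R)}\int Wu^p\,dx .
\end{equation}

We first check that, for every fixed $L$ and all small $\alpha$,
\begin{equation}\label{grad}
\jx\,|\nabla\log v|\leq C_L\qquad\text{in }B_{LR}.
\end{equation}
By \eqref{upper} we have $\alpha\leq CR^{-p}N(R)/M(R)$. In case (L) this and \eqref{major} give $\alpha\leq CR^{\sigma-p}$, where $\sigma<p$. In case (S) they give $\alpha w(r)r^p\leq CR^{-p}N(R)/(r^{-p}N(r))$ for $r\geq1$, and $r^{-p}N(r)$ has negative index. In both cases $|V+\alpha W+\lambda_\alpha|\leq C_L\jx^{-p}$ in $B_{2LR}$. Lemma \ref{lem-reg}, applied to $u$ and to $\varphi$, yields \eqref{grad}.

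\subsubsection*{The case $D>0$}

By \eqref{norm} and \eqref{karamata} we have $E\leq Cm(R)$ and $\|u\|_p^p\leq CR^d\ell(R)^p$. The second bound and \eqref{grad} show that $v\leq C$ on $|x|=R$. If $\tau=0$, then $D<p$, and \eqref{osc} and \eqref{potter} give, for some $\eta>0$,
\begin{equation}\label{flat}
v\leq C\qquad\text{and}\qquad|v(x)^p-v(0)^p|\leq C\,(\jx/R)^\eta\qquad\text{in }B_R .
\end{equation}
If $\tau>0$, then $E/m(r)\leq C(R/r)^{\tau/2}$ for $1\leq r\leq R$, because $D\leq p$. Summing the oscillations in Lemma \ref{lem-osc} from $|x|=R$ inwards we get
\begin{equation}\label{growth}
v(x)^p\leq C\,(R/\jx)^{\tau/2}\qquad\text{in }B_R .
\end{equation}

Consider any sequence $\alpha\to0$. By Lemma \ref{lem-reg} and \eqref{blow}, along a subsequence $v(R\,\cdot)\to v_\infty\geq0$ in $C^1_{\rm loc}(\R^d\setminus\{0\})$. If $\tau=0$, we may assume that $v(0)$ converges as well, and by \eqref{flat} its limit extends $v_\infty$ continuously to the origin. Put $f_\theta(r)=v_\infty(r\theta)$ for $\theta\in\Sp$. We claim that
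\begin{equation}\label{limit}
K_\alpha\to\frac1{\omega_d}\int_{\Sp}a(\theta)^p\int f_\theta^p\,d\nu_\tau\,d\theta<\infty .
\end{equation}

We split the last integral in \eqref{norm} at $|x|=\delta R$ and $|x|=LR$. The outer region contributes at most $w(LR)N(R)/M(R)$, which is negligible for large $L$ by \eqref{major}. Let $\tau>0$. By \eqref{blow} and \eqref{karamata},
$$
\frac{R^d\,W(Rx)\varphi(Rx)^p}{M(R)}\to\frac\tau{\omega_d}\,a(\hat x)^p\,|x|^{\tau-d}\qquad\text{uniformly for }\delta\leq|x|\leq L,
$$
and by \eqref{growth} and Karamata's theorem the inner region contributes $O(\delta^{\tau/2})$ in the limit. Let $\tau=0$. Then the integral of $w\varphi^p$ over the middle region is $o(M(R))$, and $v$ is bounded there. By \eqref{flat} and \eqref{major} the inner region contributes $v(0)^pM(\delta R)/M(R)+O(\delta^\eta)$, and $M(\delta R)/M(R)\to1$. Letting $\delta\to0$ and $L\to\infty$ proves \eqref{limit} in both cases. Together with \eqref{upper} it shows that $K<\infty$.

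For a unit vector $\theta$ and $t\in\R$ we have $F(v,\xi,t\theta)\geq F(v,\xi\cdot\theta,t)$. Hence \eqref{norm}, \eqref{blow}, \eqref{karamata} and Fatou's lemma give
\begin{equation}\label{fatou}
\frac1{\omega_d}\int_{\Sp}a(\theta)^p\,\mathcal E[f_\theta]\,d\theta\leq1 .
\end{equation}
It remains to check that $\int f^p\,d\nu_\tau\leq K\mathcal E[f]$ for $f=f_\theta$ whenever $\mathcal E[f]<\infty$. Let $\chi$ be a smooth cut-off function equal to $1$ on $[0,1]$. The function $f^{\delta}(r)=f(\max\{r,\delta\})\chi(\delta r)$ is allowed in \eqref{K}. The change near the origin increases $\mathcal E$ by at most $f(\delta)^p\delta^D=O(\delta^{D-\tau/2})$. The effect of the cut-off tends to zero too, because by \eqref{two} we have $F(f,f',\beta/r)+f^p\asymp|f'|^p+f^p$ for $r\geq1$. So the inequality for $f^\delta$ passes to the limit $\delta\to0$.

Now \eqref{limit} and \eqref{fatou} give $\lim K_\alpha\leq K$ along the subsequence. With \eqref{upper} this proves the theorem for $D>0$.

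\subsubsection*{The case $D\leq0$}

Here $W$ is of type (S). We choose $\rho=\rho(R)\leq R$ such that
$$
\rho\to\infty,\qquad N(\rho)/N(R)\to1,\qquad R^{-p}N(R)/m(\rho)\to0 .
$$
If $\varphi\in L^p$, any sufficiently slowly growing $\rho$ will do. Otherwise $D=0$, and $\eps=R^d\ell(R)^p/N(R)$ is slowly varying and tends to zero. We take $\rho=\eps^{2/p}R$. Then \eqref{potter}, applied to $r^d\ell(r)^p$ with $\eta=p/4$, shows that $1-N(\rho)/N(R)$ and $R^{-p}N(R)/m(\rho)$ are both $O(\eps^{1/2})$.

By \eqref{norm} and \eqref{osc}, $v^{p/q}-v(0)^{p/q}\to0$ uniformly on $B_\rho$. Since $\int_{B_\rho}\varphi^pv^p\,dx\leq N(R)$, it follows that $v(0)\leq1+o(1)$. Therefore
$$
\int Wu^p\,dx\leq v(0)^pM(\rho)+o(1)\int w\,\varphi^p\,dx+w(\rho)N(R)\leq I+o(1).
$$
Thus $\limsup K_\alpha\leq1$, and the proof of Theorem \ref{thm-power} is complete.\qed

\section{Case $D-\tau=p$}\label{sec-exp}

In this section $\beta=\frac{p-d}p$, and $|x|^{d-p}\varphi(x)^p/a(\hat x)^p\to1$ at infinity. We use the variable $t=\log|x|$ and put
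$$
\Lambda=(s-1)\Big(\frac\pi{s\sin(\pi/s)}\Big)^s,\qquad c_s=(s-1)\,\gamma^{-\frac1{s-1}} .
$$
Recall that $\Lambda$ is the lowest Dirichlet eigenvalue of the $s$-Laplacian on $(-1,1)$. With $T=\frac1p\log(1/|\lambda_\alpha|)$, Theorem \ref{thm-exp} asserts that
\begin{equation}\label{goal}
\alpha T^{s-1}\to\gamma\omega_d/I\quad\text{in case (S)},\qquad\alpha T^s\to\gamma\Lambda\quad\text{in case (L)}.
\end{equation}

\subsection{Proof of Theorem \ref{thm-exp}. Upper bound}\label{sub-test}

Let $\zeta\geq0$ be smooth on $\R$, constant on $(-\infty,\delta]$ and zero on $[1-\delta,\infty)$ for some $\delta>0$, and let $z=\zeta^{k}$, $k=2p/s$. These functions $z$ are dense among the non-negative functions in $W^{1,s}(0,1)$ which vanish at $1$. (If $z_0\geq0$ is smooth, constant near $0$ and zero near $1$, take $\zeta=(z_0+\eps)^{1/k}-\eps^{1/k}$ and let $\eps\to0$.)

For the moment let $T$ be a free parameter, and put $u_T=\varphi\,\zeta(t/T)^2$. Then
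$$
T^{s-1}Q_V[u_T]\to\gamma\,\omega_d\int_0^1|z'|^s\,dy\qquad\text{as }T\to\infty .
$$
For $p\neq d$ this follows from \eqref{gsr}, \eqref{square} and Proposition \ref{prop-gs}(a), because $\mathsf A(\beta\hat x)\hat x=\gamma\hat x$. For $p=d$ we use that $T^pF(v,\xi/T,b)=F(v,\xi,Tb)$, and that $T|x||b_\varphi|\to0$ uniformly for $t\geq\delta T$ by Proposition \ref{prop-gs}(c). Furthermore $\|u_T\|_p^p\leq Ce^{p(1-\delta)T}$, and
$$
\int Wu_T^p\,dx\to I\,z(0)^s\quad\text{in case (S)},\qquad\frac1T\int Wu_T^p\,dx\to\omega_d\int_0^1z^s\,dy\quad\text{in case (L)}.
$$
In particular $\lambda_\alpha<0$ for all $\alpha>0$. From now on $T=\frac1p\log(1/|\lambda_\alpha|)$, so that $\alpha\int Wu_T^p\,dx\leq Q_V[u_T]+e^{-pT}\|u_T\|_p^p$. The infimum of $\int|z'|^s/z(0)^s$ is $1$, and that of $\int|z'|^s/\int z^s$ is $\Lambda$. Hence the upper limits of the quantities in \eqref{goal} do not exceed the values stated there.

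\subsection{Proof of Theorem \ref{thm-exp}. Lower bound}

Suppose that \eqref{goal} fails. Then there are $\gamma_1\in(0,\gamma)$ and a sequence $\alpha\to0$ along which
\begin{equation}\label{contra}
\alpha T^{s-1}\leq\gamma_1\omega_d/I\quad\text{in case (S)},\qquad\alpha T^s\leq\gamma_1\Lambda\quad\text{in case (L)}.
\end{equation}
We choose $\eps>0$ and a positive function $G\in C^1([0,1])$ such that
\begin{align*}
G'&\geq(1+\eps)\,c_sG^{s'}\quad\text{and}\quad G(0)>\gamma_1&&\text{in case (S)},\\
G'&=(1+\eps)\big(c_sG^{s'}+\gamma_1\Lambda\big)&&\text{in case (L)}.
\end{align*}
In case (S) take $G(y)=\gamma_2(1+\eps-y)^{1-s}$ with $\gamma_1<\gamma_2<\gamma$ and $\eps$ small. In case (L) the solution with $G(0)=\eps$ exists on $[0,1]$ for small $\eps$, because
$$
\int_0^\infty\frac{dG}{c_sG^{s'}+\gamma_1\Lambda}=\Big(\frac\gamma{\gamma_1}\Big)^{1/s}>1 .
$$

Let $u=\varphi v$ be the minimizer with $v(0)=1$. By Lemma \ref{lem-min}, $v\to1$ locally uniformly. In the region $t>t_0$ we apply \eqref{dual} with
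$$
Y=g(t)\,a(\hat x)^p\,|x|^{1-d}\varphi^{-p}\,\hat x ,
$$
where $g\geq0$ is Lipschitz. Note that $|x|^{p-1}|Y|=(1+o(1))g$ as $t\to\infty$. If $t_0$ is large and $\sup g$ is small, then
$$
a^{-p}|x|^d\varphi^p\,H(Y,b_\varphi)\leq(1+\eps)\,c_s\,g^{s'}+Ce^{-\eta t}g ,
$$
with $C,\eta>0$ independent of $t_0$ and $g$. For $p\neq d$ this follows from \eqref{taylor} and homogeneity. For $p=d$ we have $p'\leq2$, hence $H(Y,b)\leq(p-1)|Y|^{p'}+2p|b||Y|$, and we use Proposition \ref{prop-gs}(c).

Put $\tilde w(t)=e^{pt}w(e^t)$ in case (S); this function is bounded and integrable on $(0,\infty)$. In case (L) put $\tilde w=1$. We start from $Q_{V+\alpha W}[u]+e^{-pT}\|u\|_p^p=0$, use \eqref{gsr} and \eqref{dual}, and integrate by parts in $t$. There is no boundary term at infinity, since $\int_{\Sp}v(r\theta)^p\,d\theta\leq Cr^{1-p}\int_{|x|=r}u^p$ and $u\in L^p$. For large $t_0$ we obtain
\begin{equation}\label{calib}
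0\geq\int_{\Sp}a^p\Big(g(t_0)\,v(e^{t_0}\theta)^p+\int_{t_0}^\infty\Delta(t)\,v(e^t\theta)^p\,dt\Big)d\theta-\alpha\int_{|x|<e^{t_0}}Wu^p\,dx ,
\end{equation}
where
$$
\Delta=g'-(1+\eps)\big(c_s\,g^{s'}+\alpha\tilde w\big)-Ce^{-\eta t}g+\tfrac12\,e^{p(t-T)} .
$$
Let $\psi(t)=e^{-\eta t}+\tilde w(t)$ in case (S) and $\psi(t)=e^{-\eta t}$ in case (L). We take
$$
g(t)=T^{1-s}\Big(G(t/T)-C_1\int_t^\infty\psi\Big)\quad\text{for }t_0\leq t\leq T,\qquad g(t)=g(T)\quad\text{for }t\geq T .
$$
Here $C_1=CG(1)+(1+\eps)\gamma_1\omega_d/I$ in case (S), $C_1=CG(1)$ in case (L), and $t_0$ is so large that $g>0$. By \eqref{contra} and the choice of $G$ we have $\Delta\geq0$ on $(t_0,T)$. For $t>T$ and small $\alpha$ the last term of $\Delta$ dominates the others. We may therefore drop $\Delta$ from \eqref{calib}. Multiplying by $T^{s-1}/\omega_d$ and letting $\alpha\to0$ we find that $G(0)-C_1\int_{t_0}^\infty\psi$ is at most $\gamma_1M(e^{t_0})/I$ in case (S), and at most $0$ in case (L). Both statements are false for large $t_0$. This proves Theorem \ref{thm-exp}.\qed

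\section{Case of distant wells}\label{sec-wells}

\subsection{Preliminaries}

Here $\beta=\frac{p-d}{p-1}$ and $D=p+\beta\in(0,p)$. Let $\varphi_j$ be the normalized ground state of $V_j$, and put
$$
V^L(x)=\sum_jL^pV_j(L(x-y_j)),\qquad\varphi_j^L(x)=L^{-\beta}\varphi_j(L(x-y_j)),\qquad\Phi_j(x)=|x-y_j|^\beta .
$$
By scaling we have to show that $\lambda(V^L)\to e$. By Proposition \ref{prop-gs}, $\varphi_j^L\to\Phi_j$ in $C^1_{\rm loc}(\R^d\setminus\{y_j\})$ and $\varphi_j^L\leq C\Phi_j$. Note that $\Phi_j\in L^p_{\rm loc}$ because $D>0$.

Fix balls $\mathcal B_j=B(\delta,y_j)$ with disjoint closures, and let $\Omega$ be their common exterior. For large $L$ and $0\leq u\in W^{1,p}$, identity \eqref{picone} gives
\begin{equation}\label{split}
Q_{V^L}[u]=\int_\Omega|\nabla u|^p\,dx+\sum_j\int_{\mathcal B_j}\psi_j^p\,F\Big(\frac u{\psi_j},\nabla\frac u{\psi_j},b_{\psi_j}\Big)dx+\sum_j\int_{\partial\mathcal B_j}u^p\,X_{\psi_j}\cdot\mathbf n ,
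\end{equation}
where $\psi_j=\varphi_j^L$ and $\mathbf n$ is the outer normal of $\mathcal B_j$. For $u\in\mathcal T$ the right side with $\psi_j=\Phi_j$ equals $\mathcal Q[u]$, again by \eqref{picone}. We use this expression to extend $\mathcal Q$ to functions outside $\mathcal T$.

\subsection{Proof of Theorem \ref{thm-wells}. Upper bound}

Let $u\in\mathcal T$. Take smooth cut-off functions $0\leq\chi_j\leq1$, equal to $1$ near $y_j$ and supported in the part of $\mathcal B_j$ where $u=a_j\Phi_j$. The function $u_L=u+\sum_ja_j\chi_j(\varphi_j^L-\Phi_j)$ equals $a_j\varphi_j^L$ near $y_j$, where its $F$-term vanishes. Hence $Q_{V^L}[u_L]\to\mathcal Q[u]$ and $\|u_L\|_p\to\|u\|_p$, so that $\limsup\lambda(V^L)\leq e$.

To see that $e<0$, note that $\int_{|x-y_j|>r}|\nabla\Phi_j|^p\,dx=\omega_d|\beta|^{p-1}r^\beta$. For $u=\max_j\Phi_j$ the limit in \eqref{renorm} therefore equals $-\sum_j\int_{\{\Phi_j<u\}}|\nabla\Phi_j|^p\,dx<0$. Cutting off $u$ at a large radius $\rho$ changes this value by $O(\rho^\beta)$ and produces an element of $\mathcal T$.

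\subsection{Proof of Theorem \ref{thm-wells}. Lower bound}

By the trace inequality the boundary terms in \eqref{split} are at least $-\int_\Omega(|\nabla u|^p+Cu^p)\,dx$, uniformly for large $L$. Thus $\lambda_*:=\liminf\lambda(V^L)$ is finite, and $-\infty<\lambda_*\leq e<0$.

Let $u_L$ be positive minimizers with $\|u_L\|_p=1$; they exist by Lemma \ref{lem-min} with background zero. By Lemma \ref{lem-reg} there is a sequence $L\to\infty$ along which $\lambda(V^L)\to\lambda_*$ and $u_L\to u$ in $C^1_{\rm loc}$ away from the points $y_j$. There the limit solves $-\Delta_pu=\lambda_*u^{p-1}$. Fatou's lemma and \eqref{split} give $\|u\|_p\leq1$ and $\mathcal Q[u]\leq\lambda_*<0$. Hence $u>0$ and $\mathcal Q[u]/\|u\|_p^p\leq\lambda_*$. It remains to approximate $u$ by elements of $\mathcal T$.

Since $u\in W^{1,p}(\Omega)$, we may cut it off at infinity. Near $y_j$ put $v=u/\Phi_j$. By Lemma \ref{lem-reg} we have $|x-y_j||\nabla\log v|\leq C$. Let $\bar v$ be the mean of $v$ over the annulus $\mathcal A=\{r<|x-y_j|<2r\}$. We replace $v$ by $\tilde v=\bar v+\chi\,(v-\bar v)$, where $0\leq\chi\leq1$ vanishes on $B(r,y_j)$, equals $1$ outside $B(2r,y_j)$, and $|\nabla\chi|\leq C/r$. On $\mathcal A$ both $v$ and $\tilde v$ are comparable to $\bar v$, and their gradients are $O(\bar v/r)$. As $\beta\neq0$, estimate \eqref{two} shows that their $F$-terms are comparable to $(\bar v/r)^{p-2}|\nabla v|^2$ and $(\bar v/r)^{p-2}|\nabla\tilde v|^2$. By Poincar\'e's inequality,
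$$
\int_{\mathcal A}\Phi_j^p\,F(\tilde v,\nabla\tilde v,b_{\Phi_j})\,dx\leq C\int_{\mathcal A}\Phi_j^p\,F(v,\nabla v,b_{\Phi_j})\,dx\to0\qquad\text{as }r\to0 .
$$
Also $\int_{B(2r,y_j)}\Phi_j^p\,\tilde v^p\,dx\leq C\int_{\mathcal A}u^p\,dx\to0$. Therefore $e\leq\lambda_*$, which completes the proof.\qed

\section{Case of periodic $V$}\label{sec-per}

\subsection{Proof of Theorem \ref{thm-per} for $d\geq3$}

Test functions $\varphi\,\chi((x-x_0)/\rho)$, with large $\rho$ and support disjoint from that of $W$, show that $\lambda_\alpha\leq0$. It thus suffices to prove that for every $\rho$ there is $c_\rho>0$ with
\begin{equation}\label{subcrit}
Q_V[\varphi v]\geq c_\rho\int_{B_\rho}v^p\,dx\qquad\text{for all }0\leq v\in C_0^1(\R^d).
\end{equation}

If $p\leq2$, then $H(Y,b_\varphi)\leq C|Y|^2$ for $|Y|\leq1$. The field $J=\eps x/(1+|x|^2)$ satisfies $\dv J\geq\eps/(1+|x|^2)$. By \eqref{dual} with $Y=\varphi^{-p}J$ we have $Q_V[\varphi v]\geq\int(\dv J-C|J|^2)\,v^p\,dx$, and \eqref{subcrit} follows for small $\eps$.

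If $p>2$, let $\Omega$ be the complement of small balls of equal radius about the points of $Z$. By \eqref{two}, $Q_V[\varphi v]$ controls both $\int_{\R^d}|\nabla v|^p$ and $\int_\Omega|\nabla v^{p/2}|^2$. We extend $v^{p/2}$ from $\Omega$ into each ball so that its Dirichlet integral there is bounded by a multiple of that over a surrounding shell. The classical Hardy inequality then shows that $Q_V[\varphi v]$ controls $\int_\Omega\jx^{-2}v^p$. Poincar\'e's inequality in $W^{1,p}(B_\rho)$, for large $\rho$, gives \eqref{subcrit}.\qed

\subsection{The effective matrix}

From now on $d=2$. Let $\Rot$ be the rotation by $\pi/2$. For a positive definite matrix $B$ put $B^\sharp=\Rot^TB^{-1}\Rot$, so that $B^{\sharp\sharp}=B$. We define $\overline{A^\sharp}$ by \eqref{cell} with $A^\sharp$ in place of $A$. The next lemma is Keller's duality \cite{ke}. It needs a proof because $A$ degenerates on $Z$.

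\begin{lem}\label{lem-keller}
The matrix $\bar A$ is positive definite, and $\overline{A^\sharp}=(\bar A)^\sharp$.
\end{lem}

\begin{proof}
All integrals are over a period cell. If $f$ and $k$ are admissible with slopes $\xi$ and $\eta$, then $\int\nabla f\cdot\Rot\nabla k=\xi\cdot\Rot\eta$. By the Schwarz inequality, $(\xi\cdot\Rot\eta)^2\leq(\xi\cdot\bar A\xi)(\eta\cdot\overline{A^\sharp}\eta)$. Hence both matrices are positive definite and $\overline{A^\sharp}\geq(\bar A)^\sharp$.

The assertion is symmetric in $A$ and $A^\sharp$, and one of these two fields is bounded. We may assume that it is $A$. Let $(k_n)$ be a minimizing sequence for $\eta\cdot\overline{A^\sharp}\eta$. Its gradients converge in the $L^2$ space with weight $A^\sharp$ to a periodic field $\Xi$, which is orthogonal to all admissible gradients of slope zero. This orthogonality says that $A^{-1}\Rot\,\Xi$ is curl free away from $Z$ and has no circulation around the points of $Z$. Hence $A^{-1}\Rot\,\Xi=\nabla f$ in $\R^2\setminus Z$, where $f-\xi\cdot x$ is periodic for some $\xi$, and
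$$
\eta\cdot\overline{A^\sharp}\eta=\int\nabla f\cdot A\nabla f=\int\nabla f\cdot\Rot\,\Xi .
$$
Fix an admissible $f_0$ of slope $\xi$. We truncate $f-f_0$, multiply it by logarithmic cut-off functions vanishing near $Z$, mollify, and add $f_0$. Since $A$ is bounded, this produces admissible functions $f_n$ of slope $\xi$ with $\nabla f_n\to\nabla f$ in the $L^2$ space with weight $A$. The first integral above is therefore at least $\xi\cdot\bar A\xi$, and the second equals $\lim\int\nabla f_n\cdot\Rot\nabla k_n=\xi\cdot\Rot\eta$. Thus
$$
\eta\cdot\overline{A^\sharp}\eta\leq2\,\xi\cdot\Rot\eta-\xi\cdot\bar A\xi\leq\eta\cdot(\bar A)^\sharp\eta .\qedhere
$$
\end{proof}

The limit of the minimizing gradients in \eqref{cell} is given by an orthogonal projection, so it depends linearly on the slope. For $\eps\in(0,1)$ we can therefore choose maps $f,k:\R^2\to\R^2$ with admissible components, such that $f(x)-x$ and $k(x)-x$ are periodic and
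\begin{equation}\label{correct}
\int_{[0,1]^2}f'A\,f'^T\,dx\leq(1+\eps)\bar A,\qquad\int_{[0,1]^2}P^TA^{-1}P\,dx\leq(1+\eps)\bar A^{-1}.
\end{equation}
Here $f'$ and $k'$ are the Jacobi matrices, $P=\Rot^Tk'^T\Rot$ is the adjugate of $k'$, and the second inequality uses Lemma \ref{lem-keller}. The mean of $\det k'$ over a cell is $1$. We put $|y|_*=(y\cdot\bar A^{-1}y)^{1/2}$ and $\omega_*=2\pi\sqrt{\det\bar A}$. The field $y/|y|_*^2$ is divergence free for $y\neq0$, and its flux out of the origin is $\omega_*$.

\subsection{Proof of Theorem \ref{thm-per} for $d=2$. Upper bound}

Let $\zeta$ be as in Section \ref{sub-test}, with $\zeta(0)=1$, and let $z=\zeta^p$. Put $v_T(x)=\zeta(T^{-1}\log|f(x)|_*)^2$. Then $v_T^{p/2}=\Psi\circ f$ with $\Psi(y)=z(T^{-1}\log|y|_*)$. The gradient of $v_T$ is supported in a region $C^{-1}e^{\delta T}\leq|x|\leq Ce^{(1-\delta)T}$ and at a fixed distance from $Z$. By \eqref{square}, uniformly in this region,
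$$
\varphi^pF(v_T,\nabla v_T,b_\varphi)=\nabla\Psi(f)\cdot f'A\,f'^T\,\nabla\Psi(f)+o(T^{-2}|x|^{-2}).
$$
On each cell, $\nabla\Psi(f)$ and $\nabla\Psi$ differ from one and the same constant vector by $o(T^{-1}|x|^{-1})$. Summing over the cells and using \eqref{correct} we get
$$
T\,Q_V[\varphi v_T]\leq(1+\eps)\,T\int\nabla\Psi\cdot\bar A\nabla\Psi\,dy+o(1)=(1+\eps)\,\omega_*\int_0^1|z'|^2+o(1).
$$
In particular $Q_V[\varphi v_T]\to0$ while $v_T\to1$ locally. So $V$ is critical by \cite[Thm.~4.15]{pp}, and $\lambda_\alpha<0$ for all $\alpha>0$. From now on $T=\frac12\log(1/|\lambda_\alpha|)$. Since $\|\varphi v_T\|_p^p\leq Ce^{2(1-\delta)T}$, we have $\alpha I\leq Q_V[\varphi v_T]+Ce^{-2\delta T}$ for small $\alpha$. Optimizing over $z$ and $\eps$ gives $\limsup\alpha T\leq\omega_*/I$.

\subsection{Proof of Theorem \ref{thm-per} for $d=2$. Lower bound}

Let $u=\varphi v$ be the minimizer with $v(0)=1$. Then
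\begin{equation}\label{liouville}
\|\nabla\log v\|_\infty\to0\qquad\text{as }\alpha\to0 .
\end{equation}
Indeed, by Lemma \ref{lem-reg} arbitrary lattice translates of the minimizers, normalized at the origin, converge along a subsequence in $C^1_{\rm loc}$ to a positive solution of \eqref{zero}. This solution is a multiple of $\varphi$.

Let $G(y)=(1-\eps)/(1+\eps-y)$ on $[0,1]$, extended to a smooth function on $\R$ which is bounded together with its derivative. Let $\chi$ be smooth, with $\chi(t)=0$ for $t\leq0$ and $\chi(t)=1$ for $t\geq1$. Put
$$
g(t)=T^{-1}\chi(t)\,G(t/T),\qquad J_0(y)=g(\log|y|_*)\,\frac y{|y|_*^2}\,,\qquad J(x)=P(x)\,J_0(k(x)).
$$
Then $\dv J_0=g'(\log|y|_*)/|y|_*^2$, and $\dv J=\det k'\,(\dv J_0)\circ k$ by Piola's identity. The field $J$ vanishes in a fixed neighbourhood of $Z$, and $\|J\|_\infty\leq C/T$. We use \eqref{dual} and \eqref{taylor} with $Y=\varphi^{-p}J$ and integrate by parts. As $Q_{V+\alpha W}[u]+e^{-2T}\|u\|_p^p=0$, this gives
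\begin{equation}\label{cells}
0\geq\int_{\R^2}\Big(\dv J-(1+o(1))\,J\cdot A^{-1}J+(e^{-2T}-\alpha W)\,\varphi^p\Big)v^p\,dx .
\end{equation}
Let $\mathcal C$ be a large square about the origin, made of period cells and independent of $\alpha$. We take it so large that it contains the support of $W$ and that $\log|k|_*\geq1$ outside its interior.

On a cell which contains a point with $|k|_*>e^T$, the first two terms in the bracket are $O(T^{-2}e^{-2T})$. So the integrand is positive there for small $\alpha$.

Consider any other cell outside $\mathcal C$. Let $x_0$ be one of its points and $y=k(x_0)$. We use \eqref{correct}, \eqref{liouville}, the mean value of $\det k'$ and the relation $G'=G^2/(1-\eps)$ on $[0,1]$. They show that the contribution of this cell to \eqref{cells} is at least
$$
\frac{v(x_0)^p\,G(T^{-1}\log|y|_*)^2}{T^2\,|y|_*^2}\,\Big(\frac1{1-\eps}-(1+\eps)-\frac{C}{|y|}-o(1)\Big),
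$$
where $C$ and $o(1)$ do not depend on the cell. This is positive if $\mathcal C$ is large and $\alpha$ is small.

Hence the integral over $\mathcal C$ in \eqref{cells} is non-positive. On $\mathcal C$ we have $v\to1$ uniformly, $\dv J=O(T^{-1})$ and $J\cdot A^{-1}J=O(T^{-2})$. The flux of $J$ through $\partial\mathcal C$ is the flux of $J_0$ through the curve $k(\partial\mathcal C)$, which winds once around the origin. Therefore $T\int_{\mathcal C}\dv J\,dx\to\omega_*G(0)$, and we arrive at
$$
\liminf_{\alpha\to0+}\ \alpha\,T\,I\geq\omega_*\,\frac{1-\eps}{1+\eps}\,.
$$
As $\eps$ is arbitrary, $\alpha\log(1/|\lambda_\alpha|)=2\alpha T\to2\omega_*/I$. This completes the proof of Theorem \ref{thm-per}.\qed

\end{document}
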